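\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Instability of travelling waves]{Instability of the upper branch of travelling waves for the Gross--Pitaevskii equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q55; Secondary 35B35, 35C07}
\keywords{Gross--Pitaevskii equation, instability, travelling waves, upper branch, critical speed}
\maketitle

\begin{abstract}\noindent
We study the Gross--Pitaevskii equation
\[
i\partial_t\psi+\Delta\psi+(1-|\psi|^2)\psi=0,\qquad t\in\R,\ x\in\R^3,
\]
which has ground state travelling waves at every speed $c\in(0,\sqrt2)$. Jones and Roberts (1982) found numerically two branches of waves meeting at a cusp. They conjectured that the upper branch, on which the momentum increases with the speed, is unstable. Lin, Wang and Zeng (2016) proved this away from the cusp, assuming that the linearized operator is nondegenerate. We prove instability with no spectral assumption. Every ground state with speed close to $\sqrt2$ is orbitally unstable. In any family of ground states with strictly increasing momentum, all but countably many members are orbitally unstable. Under the nondegeneracy assumption, we show that the wave at the cusp is unstable too.
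\end{abstract}

\section{Introduction}
This paper concerns the stability of travelling waves for the Gross--Pitaevskii equation
\begin{equation}\label{GP}
i\partial_t\psi+\Delta\psi+(1-|\psi|^2)\psi=0,\qquad t\in\R,\ x=(x_1,x_\perp)\in\R\times\R^2,
\end{equation}
with $\psi\to1$ at infinity. For $\psi(0)\in1+H^1(\R^3)$ there is a unique global solution in $1+C(\R;H^1)$; see B\'ethuel and Saut \cite{BS}, and G\'erard \cite{Ge} for the whole energy space. It conserves the energy and the momenta
\begin{align*}
E(\psi)&=\int\frac12|\nabla\psi|^2+\frac14(1-|\psi|^2)^2\,dx,\\
P_j(\psi)&=\int(\operatorname{Re}\psi-1)\,\partial_j\operatorname{Im}\psi\,dx,\qquad j=1,2,3.
\end{align*}
We write $P=P_1$.

The equation has travelling wave solutions $\phi(x_1-ct,x_\perp)$, where
\begin{equation}\label{TW}
-ic\,\partial_1\phi+\Delta\phi+(1-|\phi|^2)\phi=0 .
\end{equation}
We consider solutions of finite energy with $0<c<\sqrt2$, the upper bound being the speed of sound. By Gravejat \cite{Gr}, they are smooth and, after multiplication by a constant phase, satisfy
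\begin{equation}\label{decay}
|\phi-1|\lesssim(1+|x|)^{-2},\qquad|\nabla\phi|\lesssim(1+|x|)^{-3}.
\end{equation}
We always use this normalization, so $\phi\in1+H^1$. Interior estimates for the differentiated equation give the second bound for all higher derivatives. Put
\[
S_c=E-cP,\qquad A(\psi)=\frac12\int|\nabla_\perp\psi|^2\,dx,\qquad B_c=S_c-A .
\]
Every travelling wave satisfies the Pohozaev identity $B_c(\phi)=0$. Mari\c s \cite{Ma} proved that, for each $c\in(0,\sqrt2)$, the infimum $d(c)$ of $S_c$ over nonconstant finite energy functions with $B_c=0$ is positive and is attained by a solution of \eqref{TW}. Such solutions are called \emph{ground states}. In particular,
\begin{equation}\label{var}
\psi\in1+H^1,\quad\psi\not\equiv1,\quad B_c(\psi)=0\quad\Longrightarrow\quad S_c(\psi)\ge d(c).
\end{equation}

The study of these waves goes back to Jones and Roberts \cite{JR} and Jones, Putterman and Roberts \cite{JPR}. Their computations show two branches in the energy--momentum plane, joined at a cusp. The lower branch contains the vortex rings, and along it the momentum decreases with the speed. The upper branch consists of rarefaction pulses, and along it the momentum increases as $c\to\sqrt2$. They conjectured that the lower branch is stable and the upper one unstable, and Berloff and Roberts \cite{BR} gave numerical support.

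Waves minimizing the energy at fixed momentum were constructed by B\'ethuel, Gravejat and Saut \cite{BGS}, and Chiron and Mari\c s \cite{CM2} proved that the set of such minimizers is orbitally stable. In \cite{CM1}, Chiron and Mari\c s established the existence of the upper branch by showing that ground states converge, after rescaling, to KP-I ground states as $c\to\sqrt2$. We will use this consequence of their theorem:
\begin{equation}\label{sonic}
d(c)\to0,\qquad\big\||\phi|-1\big\|_{L^\infty}\to0\qquad\text{as }c\to\sqrt2,
\end{equation}
uniformly over the ground states $\phi$ of speed $c$.

The closest result to ours is that of Lin, Wang and Zeng \cite{LWZ}. They assume that the ground state is \emph{nondegenerate}, meaning that the kernel of the Hessian of $S_c$ is spanned by the translation modes. They prove that it then lies on a local curve of waves, and that it is stable if $dP/dc<0$ and linearly and nonlinearly unstable if $dP/dc>0$. To our knowledge, nondegeneracy has not been verified for any wave on the upper branch, so no such wave was known to be unstable. The cusp $dP/dc=0$ is not covered in \cite{LWZ}; in one dimension it was treated by Chiron \cite{Ch}.

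We measure perturbations in the energy distance
\[
\rho(\psi,\phi)=\|\nabla\psi-\nabla\phi\|_{L^2}+\big\||\psi|^2-|\phi|^2\big\|_{L^2}.
\]
\begin{definition}
A travelling wave $\phi$ is orbitally stable if for every $\varepsilon>0$ there is $\delta>0$ such that each solution with $\psi(0)\in1+H^1$ and $\rho(\psi(0),\phi)<\delta$ satisfies
\[
\sup_{t\ge0}\inf_{y\in\R^3}\rho\big(\psi(t,\cdot+y),\phi\big)<\varepsilon .
\]
If this fails, $\phi$ is orbitally unstable.
\end{definition}

Our first two results require no spectral information.

\begin{thm}\label{T1}
There is $c_0\in(0,\sqrt2)$ such that every ground state with speed $c\in(c_0,\sqrt2)$ is orbitally unstable.
\end{thm}

\begin{thm}\label{T2}
Let $\Lambda\subset(0,\sqrt2)$, and for each $c\in\Lambda$ let $\phi_c$ be a ground state with speed $c$. If $c\mapsto P(\phi_c)$ is strictly increasing on $\Lambda$, then $\phi_c$ is orbitally unstable for all but countably many $c\in\Lambda$.
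\end{thm}

No continuity of the family is assumed in Theorem \ref{T2}. Thus it covers the whole upper branch, however far from the speed of sound, up to a countable set of speeds. The third result treats the cusp. Hessians and smooth curves are understood in the coordinates of Section 2.2.

\begin{thm}\label{T3}
Let $\phi$ be a nondegenerate ground state with speed $c_*$. Suppose that $c\mapsto\phi_c$ is a $C^2$ curve of travelling waves with $\phi_{c_*}=\phi$, and that $p(c)=P(\phi_c)$ satisfies $p'(c_*)=0$ and $p''(c_*)\ne0$. Then $\phi$ is orbitally unstable.
\end{thm}

In all three theorems the destabilizing perturbations are smooth and compactly supported. We do not construct a growing eigenmode, and we do not prove that the diagram has exactly one cusp. Nondegeneracy remains a hypothesis in Theorem \ref{T3}.

The method for Theorem \ref{T3} comes from Wu's work \cite{Wu} on the Klein--Gordon equation at the critical frequency, which builds on Martel and Merle \cite{MM}. One assumes stability, modulates the solution, and centers a virial functional at the modulated position. The functional is cut off only after the size of the perturbation is fixed, and the cutoff error is controlled by the closeness to the wave. At a critical point of the momentum, flatness of the action makes the remainder smaller than the main term. Similar first steps appear in the proofs of Theorems \ref{T1} and \ref{T2}. For other approaches to critical cases see \cite{CP,Oh,Mae}, and for recent results on other equations see \cite{MR,Ni}.

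Our virial functional is linear in the solution, as in \cite{SS,GSS,MM}. The symplectic form is unbounded on the energy space, so the uncut functional need not be defined. We show that its time derivative is nevertheless bounded uniformly in the cutoff. In Theorems \ref{T1} and \ref{T2}, the variational property \eqref{var} replaces coercivity, an idea of Shatah and Strauss \cite{SS} and Gon\c calves Ribeiro \cite{GR}. What remains is to find a direction that lowers the energy at fixed momentum. Near the speed of sound we use an anisotropic scaling of density and phase, modelled on the one of de Bouard and Saut \cite{dBS} for KP equations. At general speeds we use the real analyticity of \eqref{TW}.

Section 2 contains the coordinates on the energy space, the properties of the Hessian, and the modulation lemma. Section 3 contains the virial identity and the proofs of the theorems.

\section{Preliminary}

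\subsection{Notations}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $a\lesssim b$ or $a=O(b)$ for $|a|\le Cb$. The relation $a\sim b$ means $a\lesssim b\lesssim a$. Let $\dot H^1\subset L^6$ be the completion of $C_c^\infty$ for the norm $\|\nabla\cdot\|_2$. We work in the real Hilbert space
\[
X=H^1(\R^3;\R)\times\dot H^1(\R^3;\R),
\]
with norm $\|\cdot\|$. Pairs of test functions, also denoted by $C_c^\infty$, are dense in $X$. For $f\in C_c^\infty$ we set
\[
\Omega(f,w)=\int(f_1w_2-f_2w_1)\,dx .
\]
This is a bounded linear functional of $w\in X$. Finally, $M$ is convolution with a fixed radial function $m\in C_c^\infty$ such that $\int m=1$.

\subsection{Some basic definitions and properties}
Following \cite{LWZ}, whose coordinates rest on G\'erard's description of the energy space, we define
\[
g(w)=1+w_1-\tfrac12M(w_2^2)+iw_2,\qquad w\in X .
\]
The restriction of $g$ to $H^1\times H^1$ is a diffeomorphism onto $1+H^1$. We write $E(w)$ for $E(g(w))$, and likewise for the other functionals. Primes denote derivatives in $w$.

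\begin{lem}\label{coord}
\begin{itemize}
\item[(1)] $E$, $A$ and $P_j$ extend to continuous polynomials on $X$.
\item[(2)] For $w^n,w\in H^1\times H^1$, we have $\rho(g(w^n),g(w))\to0$ if and only if $w^n\to w$ in $X$.
\item[(3)] For $0<c<\sqrt2$ and $w\in X$, the form $S_c''(w)$ is a compact perturbation of a coercive form. In particular, $S_c''(w):X\to X^*$ is Fredholm.
\end{itemize}
\end{lem}
\begin{proof}
If $h,k\in\dot H^1$, then $hk\in L^3$ and $\nabla(hk)\in L^{3/2}$. By Young's inequality and the bound $\|(1-M)F\|_q\lesssim\|\nabla F\|_q$,
\begin{equation}\label{bil}
\|M(hk)\|_4+\|\nabla M(hk)\|_2+\|(1-M)(hk)\|_2\lesssim\|\nabla h\|_2\|\nabla k\|_2 .
\end{equation}
Let $u=g(w)-1=u_1+iu_2$. Since $\int w_2^2\,\partial_jw_2=0$ for $w_2\in H^1$, we have
\begin{equation}\label{dens}
\begin{split}
|g(w)|^2-1&=2w_1+(1-M)(w_2^2)+u_1^2,\\
P_j(w)&=\int\Big(w_1+\frac12(1-M)(w_2^2)\Big)\partial_jw_2\,dx.
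\end{split}
\end{equation}
These formulas and \eqref{bil} give (1) and the ``if'' part of (2).

Conversely, let $\rho(g(w^n),g(w))\to0$. Then $u^n\to u$ in $\dot H^1$. Hence $w_2^n$ converges in $\dot H^1$ and $\nabla w_1^n$ converges in $L^2$. Also $2u_1^n=(|g(w^n)|^2-1)-|u^n|^2$ converges in $L^2+L^3$, so $Mu_1^n$ converges in $L^4$, while $(1-M)u_1^n$ converges in $L^2\cap L^6$. Thus $u_1^n\to u_1$ in $L^4$, and \eqref{dens} gives $w_1^n\to w_1$ in $L^2$.

For (3), the form
\[
\langle S_c''(0)f,f\rangle=\int|\nabla f|^2+2f_1^2-2cf_1\partial_1f_2\,dx
\]
is coercive because $c<\sqrt2$. If $w\in C_c^\infty$, then there is a ball $D$ such that each term of $\langle(S_c''(w)-S_c''(0))f,\tilde f\rangle$ is bounded by a multiple of $\|f\|_{L^2(D)}\|\tilde f\|+\|f\|\|\tilde f\|_{L^2(D)}$. The difference is therefore compact by Rellich's theorem. The general case follows from density and the continuity of $S_c''$.
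\end{proof}

Suppose that $S_c'(w)=0$ with $w\in X$ and $0<c<\sqrt2$. For any complex test function $\zeta$, we can apply $S_c'(w)$ to $(\zeta_1+M(w_2\zeta_2),\zeta_2)$, which $Dg(w)$ maps to $\zeta$. This shows that $\phi=g(w)$ solves \eqref{TW}. It tends to $1$ at infinity, since $\phi-1\in L^6$, and so it satisfies \eqref{decay}. Conversely, every travelling wave is a critical point of $S_c$.

Write $L=S_c''(w)$. If a curve $w_t$ with $w_0=w$ is differentiable in $X$ at $t=0$, with derivative $\Psi$, then
\begin{equation}\label{taylor}
S_c(w_t)=S_c(w)+\tfrac12t^2\langle L\Psi,\Psi\rangle+o(t^2).
\end{equation}
By \eqref{decay} and dominated convergence, this applies to the curves obtained from $\phi$ by linear changes of variables, which are differentiable in $H^1$. Translation invariance gives $L\partial_jw=0$.

\begin{lem}\label{basic}
Let $S_c'(w)=0$ with $0<c<\sqrt2$. Then $P_2(w)=P_3(w)=0$. If $w\ne0$, there is $\Theta\in X$ with
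\[
\langle L\Theta,\Theta\rangle<0,\qquad P_2'(w)\Theta=P_3'(w)\Theta=0 .
\]
\end{lem}
\begin{proof}
A rotation by the angle $t$ in the $(x_1,x_j)$ plane preserves $E$ and changes $P_1$ into $P_1\cos t\pm P_j\sin t$. Differentiating $S_c$ at $t=0$ gives $cP_j(w)=0$.

Next put $A_1=\frac12\|\partial_1\phi\|_2^2$ and $V=\frac14\|1-|\phi|^2\|_2^2$. The action of $\phi(x_1/\alpha,x_\perp/\beta)$ is
\[
\Sigma(\alpha,\beta)=\alpha A+\beta^2\big(\alpha^{-1}A_1+\alpha V-cP\big).
\]
The point $(1,1)$ is critical, so $A_1+V-cP=0$ and $A-A_1+V=0$. At this point $\Sigma_{\beta\beta}=0$ and $\Sigma_{\alpha\beta}=-2A\ne0$, so the Hessian of $\Sigma$ is indefinite. Dilations preserve the identities $P_2=P_3=0$. Now \eqref{taylor} provides $\Theta$.
\end{proof}

Let $c\mapsto w_c$ be a $C^1$ curve with $S_c'(w_c)=0$, and put $p(c)=P(w_c)$ and $\Xi=\partial_cw_c$. Differentiating in $c$ and using Lemma \ref{basic}, we get
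\begin{equation}\label{curve}
\begin{gathered}
L\Xi=P'(w_c),\qquad\langle L\Xi,\Xi\rangle=P'(w_c)\Xi=p'(c),\\
P_2'(w_c)\Xi=P_3'(w_c)\Xi=0,\qquad\frac{d}{dc}S_c(w_c)=-p(c).
\end{gathered}
\end{equation}

\subsection{Coercivity}
From now on $\phi=g(w_*)$ is a ground state with speed $c_*$, and
\[
S=S_{c_*},\qquad B=B_{c_*},\qquad d=d(c_*),\qquad L=S''(w_*).
\]
The vectors $\partial_kw_*$ are linearly independent, so we can fix $b_1,b_2,b_3\in C_c^\infty$ with
\begin{equation}\label{bj}
\Omega(b_j,\partial_kw_*)=\delta_{jk}.
\end{equation}

\begin{lem}\label{constraint}
There is a neighborhood of $w_*$ in $X$ on which $B(v)=0$ implies $S(v)\ge d$. Moreover, $\langle L\Psi,\Psi\rangle\ge0$ whenever $B'(w_*)\Psi=0$.
\end{lem}
\begin{proof}
We have $B'(w_*)=-A'(w_*)\ne0$, because $\Delta_\perp\phi\not\equiv0$. Choose $\Theta_0\in C_c^\infty$ such that $B'(v)\Theta_0\ne0$ for all $v$ near $w_*$. Given such a $v$ with $B(v)=0$, take $v^n\in C_c^\infty$ tending to $v$. There are $t_n\to0$ with $B(v^n+t_n\Theta_0)=0$, and \eqref{var} gives $S(v)\ge d$ in the limit.

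If $B'(w_*)\Psi=0$, the set $\{B=0\}$ contains a curve $w_*+t\Psi+O(t^2)\Theta_0$. The second claim then follows from \eqref{taylor}.
\end{proof}

The next lemma is needed only for Theorem \ref{T3}.

\begin{lem}\label{coercive}
Assume that $\ker L=\operatorname{span}\{\partial_jw_*\}$. Let $\Xi\in X$ and $\ell\in X^*$ satisfy
\[
L\Xi=P'(w_*),\qquad P'(w_*)\Xi=0,\qquad\ell(\Xi)=1,\qquad\Omega(b_j,\Xi)=0\quad(j=1,2,3).
\]
Then there is $\kappa>0$ such that, for all $\xi\in X$,
\[
\langle L\xi,\xi\rangle\ge\kappa\|\xi\|^2-C\Big((P'(w_*)\xi)^2+\ell(\xi)^2+\sum_j\Omega(b_j,\xi)^2\Big).
\]
\end{lem}
\begin{proof}
By Lemmas \ref{basic} and \ref{constraint}, $L$ has Morse index one. Its kernel has dimension three, so it is positive definite on a subspace of codimension four.

Let $X_0$ be the common kernel of the five functionals in the statement. Suppose that $\xi\in X_0\setminus\{0\}$ and $\langle L\xi,\xi\rangle\le0$. We have $\langle L\Xi,\Xi\rangle=\langle L\Xi,\xi\rangle=0$. Hence $L$ is nonpositive on the span of $\xi$, $\Xi$ and the $\partial_jw_*$. Applying $\Omega(b_j,\cdot)$ and $\ell$ shows that these five vectors are independent, a contradiction.

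Thus $L$ is positive definite on $X_0$. By Lemma \ref{coord} (3) and weak compactness, it is coercive there. Splitting $\xi$ along $X_0$ and a finite-dimensional complement gives the inequality.
\end{proof}

\subsection{Modulation}
For a solution $\psi$ of \eqref{GP} in $1+H^1$, write $w(t)=g^{-1}(\psi(t))$.

\begin{lem}\label{modul}
Assume that $\phi$ is orbitally stable, and let $r>0$. If $\|w(0)-w_*\|$ is small enough, there is $y\in C^1([0,\infty);\R^3)$ such that $v(t)=w(t,\cdot+y(t))$ satisfies
\begin{equation}\label{orth}
\|v(t)-w_*\|<r,\qquad\Omega(b_j,v(t)-w_*)=0\qquad(t\ge0,\ j=1,2,3).
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{coord} (2), $w(t)$ stays in an arbitrarily thin tube around the translates of $w_*$. The functions
\[
(w,y)\mapsto\Omega(b_j(\cdot-y),w)-\Omega(b_j,w_*)
\]
are smooth on $X\times\R^3$ and vanish at $(w_*,0)$. Their Jacobian in $y$ at that point is the identity, by \eqref{bj}. The implicit function theorem gives a unique small zero $y(w)$ for $w$ near $w_*$.

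Since $w_*(\cdot+y)$ is close to $w_*$ only for small $y$, the translates of this construction agree on overlaps. They define a continuous function $y(w)$ on a thin tube, and \eqref{orth} follows. Finally, $t\mapsto\Omega(b_j(\cdot-y),w(t))$ is $C^1$ by \eqref{flow} below, so $y(w(t))$ is $C^1$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Localized virial identities}
For $w,f\in X$ define
\[
R(w)f=\big(f_1+M(w_2f_2)-w_2Mf_2,\ f_2\big).
\]
The two new terms need not belong to $L^2$ separately, but their difference does.

\begin{lem}\label{Rlem}
The operator $R(w)$ is an isomorphism of $X$, affine in $w$, and $\|R(w)f-f\|\lesssim\|w\|\|f\|$. For $f\in C_c^\infty$ and any solution of \eqref{GP} in $1+H^1$,
\begin{equation}\label{flow}
\frac{d}{dt}\Omega(f,w)=-E'(w)R(w)f,\qquad\Omega(f,\partial_jw)=P_j'(w)R(w)f .
\end{equation}
\end{lem}
\begin{proof}
We write
\[
M(w_2f_2)-w_2Mf_2=\int m(z)\big(w_2(\cdot-z)-w_2\big)f_2(\cdot-z)\,dz .
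\]
For bounded $z$, the norms of $w_2(\cdot-z)-w_2$ in $L^2$ and $L^6$, and hence in $L^3$, are $O(\|\nabla w_2\|_2)$. Since $f_2\in L^6$, this gives the bound in $L^2$. For the gradient, use \eqref{bil} and
\[
\|\nabla(w_2Mf_2)\|_2\le\|\nabla w_2\|_2\|Mf_2\|_\infty+\|w_2\|_6\|M\nabla f_2\|_3 .
\]
The operator $R(w)$ is triangular, so it is invertible.

Put $\zeta=Dg(w)R(w)f=(f_1-w_2Mf_2)+if_2$, and $F_1+iF_2=-\Delta\psi-(1-|\psi|^2)\psi$. Equation \eqref{GP} reads
\[
\partial_tw_2=-F_1,\qquad\partial_tw_1=F_2-M(w_2F_1).
\]
Hence $\frac{d}{dt}\Omega(f,w)=-\int(F_1\zeta_1+F_2\zeta_2)$, which is the first identity. With $u=\psi-1$, we also have
\begin{align*}
P_j'(w)R(w)f&=\int(\zeta_1\partial_ju_2-\zeta_2\partial_ju_1)\,dx\\
&=\int f_1\partial_jw_2-f_2\,\partial_j\big(u_1+\tfrac12M(w_2^2)\big)\,dx,
\end{align*}
which is the second.
\end{proof}

The matrix $\Gamma_{kj}(v)=P_k'(v)R(v)b_j$ is the identity at $v=w_*$. Fix $r_0>0$ such that $\Gamma^{-1}$ is bounded on the ball $\|v-w_*\|\le r_0$. For $v$ in this ball and $f\in X$, define
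\[
Y_f(v)=R(v)\Big(f-\sum_j\mu_jb_j\Big),\qquad K_f(v)=E'(v)Y_f(v),
\]
where $\mu\in\R^3$ solves $\sum_j\Gamma_{kj}(v)\mu_j=P_k'(v)R(v)f$. Then $P_k'(v)Y_f(v)=0$ for $k=1,2,3$, and therefore
\begin{equation}\label{anyc}
K_f(v)=S_c'(v)Y_f(v)\qquad\text{for every }c .
\end{equation}
The field $Y_f(v)$ is smooth in $v$ and linear in $f$, and $|K_f(v)|\lesssim\|f\|$ uniformly on the ball. Note also that
\begin{equation}\label{choice}
P_k'(w_*)\Psi=0\ \ (k=1,2,3),\quad f=R(w_*)^{-1}\Psi\quad\Longrightarrow\quad Y_f(w_*)=\Psi .
\end{equation}

\begin{lem}\label{virial}
Let $v(t)=w(t,\cdot+y(t))$ come from a solution in $1+H^1$, with $y\in C^1$, and satisfy \eqref{orth} with $r\le r_0$. Then
\[
\inf_{t\ge0}|K_f(v(t))|=0\qquad\text{for every }f\in X .
\]
\end{lem}
\begin{proof}
Let $h\in C_c^\infty$ and $I(t)=\Omega(h,v(t))$. By \eqref{flow},
\[
I'(t)=-E'(v)R(v)h+\sum_k\dot y_kP_k'(v)R(v)h .
\]
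For $h=b_j$ the left side vanishes by \eqref{orth}, so $\sum_k\dot y_k\Gamma_{kj}(v)=E'(v)R(v)b_j$. Substituting this for general $h$ gives the virial identity
\[
I'(t)=-K_h(v(t)).
\]
Suppose that $|K_f(v(t))|\ge2\kappa>0$ for all $t$. By continuity, $K_f(v(t))$ has a fixed sign. Choose $h\in C_c^\infty$ so close to $f$ that $|K_f-K_h|\le\kappa$ on the whole ball. Then $|I(t)-I(0)|\ge\kappa t$. On the other hand, $|I(t)|\le C_h\|v(t)\|$ is bounded, a contradiction.
\end{proof}

\subsection{The choice of the initial data}
We now reduce instability to the existence of one direction.

\begin{lem}\label{criterion}
Suppose that some $\Psi\in X$ satisfies
\begin{equation}\label{neg}
\langle L\Psi,\Psi\rangle<0,\qquad P_k'(w_*)\Psi=0\quad(k=1,2,3).
\end{equation}
Then the ground state $\phi$ is orbitally unstable.
\end{lem}
\begin{proof}
Take $f$ as in \eqref{choice} and write $Y=Y_f(v)$. By Lemma \ref{constraint}, $B'(w_*)\Psi\ne0$. We can therefore choose first $\lambda_0>0$ and then $r\in(0,r_0]$ so that the following hold whenever $\|v-w_*\|<r$:
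\begin{itemize}
\item $B(v+\lambda_0Y)$ and $B(v-\lambda_0Y)$ have opposite signs;
\item for $|\lambda|\le\lambda_0$, the point $v+\lambda Y$ lies in the neighborhood of Lemma \ref{constraint}, and $\langle S''(v+\lambda Y)Y,Y\rangle<0$.
\end{itemize}
Pick $\lambda\in(-\lambda_0,\lambda_0)$ with $B(v+\lambda Y)=0$. Lemma \ref{constraint}, concavity in $\lambda$ and \eqref{anyc} give
\begin{equation}\label{lower}
d\le S(v+\lambda Y)\le S(v)+\lambda_0|K_f(v)| .
\end{equation}

By density, there is $\widetilde\Psi\in C_c^\infty$ with $\langle L\widetilde\Psi,\widetilde\Psi\rangle<0$. We take
\[
w(0)=w_*+a\widetilde\Psi,
\]
so that $S(w(0))<d$ for small $a>0$. If $\phi$ were stable, Lemma \ref{modul} would apply for small $a$. Since $S$ is conserved and translation invariant, \eqref{lower} would give
\[
|K_f(v(t))|\ge\lambda_0^{-1}\big(d-S(w(0))\big)>0\qquad\text{for all }t\ge0 .
\]
This contradicts Lemma \ref{virial}.
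\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Write $c=c_*$, and let $c\ge1$ be close to $\sqrt2$. By \eqref{sonic}, $\phi$ does not vanish, so $\phi=\sqrt{1+\eta}\,e^{i\theta}$ with $\eta,\theta\to0$ at infinity. These functions inherit the decay \eqref{decay}. In these variables $P_k=\frac12\int\eta\,\partial_k\theta$ and
\begin{equation}\label{hydro}
S=\int\frac{|\nabla\eta|^2}{8(1+\eta)}+\frac12(1+\eta)|\nabla\theta|^2+\frac14\eta^2-\frac c2\eta\,\partial_1\theta\,dx .
\end{equation}
Equation \eqref{TW} is the Euler--Lagrange system of \eqref{hydro}. We use the quantities
\begin{gather*}
G_1=\int\frac{(\partial_1\eta)^2}{8(1+\eta)},\qquad G_\perp=\int\frac{|\nabla_\perp\eta|^2}{8(1+\eta)},\qquad T=\frac12\int|\nabla_\perp\theta|^2,\\
N_1=\frac12\int\eta(\partial_1\theta)^2,\qquad N_\perp=\frac12\int\eta|\nabla_\perp\theta|^2,\\
\delta=\|\eta\|_\infty+\|\nabla\eta\|_\infty+\|\nabla\theta\|_\infty .
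\end{gather*}
Clearly $G_1>0$ and $|N_\perp|\le\delta T$. The implicit constants below do not depend on $c$ or $\phi$.

\emph{Step 1: $\delta\to0$ as $c\to\sqrt2$, uniformly over ground states.}
Since $|\phi|\le2$, interior estimates for \eqref{TW} bound each derivative of $\phi$ uniformly. By \eqref{sonic} and interpolation, $\eta$, $\nabla\eta$ and $\nabla^2\eta$ tend to zero uniformly. Also $A(\phi)=d(c)\to0$, so $\nabla_\perp\phi$ and $\nabla_\perp\theta$ tend to zero uniformly. The Euler--Lagrange equation for $\eta$ is
\[
|\nabla\theta|^2-c\,\partial_1\theta=-\eta+\operatorname{div}\frac{\nabla\eta}{2(1+\eta)}+\frac{|\nabla\eta|^2}{4(1+\eta)^2}.
\]
Hence $\partial_1\theta\,(\partial_1\theta-c)\to0$ uniformly. The function $\partial_1\theta$ is continuous on $\R^3$ and vanishes at infinity, so it stays near the root $0$.

\emph{Step 2: $G_\perp\lesssim\delta T$.}
Fix $j\in\{2,3\}$ and put $h=\partial_j\eta$, $k=\partial_j\theta$. Differentiate the Euler--Lagrange system in $x_j$ and integrate against $(h,k)$. This shows that the second variation of \eqref{hydro} in the direction $(h,k)$ vanishes, so
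\[
\int\frac14|\nabla h|^2+|\nabla k|^2+\frac12h^2-c\,h\,\partial_1k\,dx=O(\delta)\big(\|\nabla h\|_2^2+\|\nabla k\|_2^2+\|h\|_2^2\big).
\]
With $q=\partial_1k-\frac c2h$, the left side equals
\[
\frac14\|\nabla h\|_2^2+\|\nabla_\perp k\|_2^2+\|q\|_2^2+\frac{2-c^2}4\|h\|_2^2 .
\]
We have $\|\nabla k\|_2\lesssim\|\nabla_\perp k\|_2+\|q\|_2+\|h\|_2$. For small $\delta$, absorption gives $\|\nabla h\|_2+\|q\|_2\lesssim\sqrt\delta\,\|h\|_2$. Consequently,
\[
\frac c2\|h\|_2^2=-\int k\,\partial_1h\,dx-\int hq\,dx\lesssim\sqrt\delta\,\|h\|_2\big(\|k\|_2+\|h\|_2\big).
\]
Thus $\|h\|_2^2\lesssim\delta\|k\|_2^2$. Summing over $j$ proves the claim.

\emph{Step 3: $T\lesssim G_1$.}
Consider the pair
\[
\eta(e^{-t}x_1,e^{t/2}x_\perp),\qquad e^t\theta(e^{-t}x_1,e^{t/2}x_\perp).
\]
By \eqref{decay}, it defines a differentiable curve in $1+H^1$ through $\phi$, as does the pair in Step 4.Its action is a constant plus $e^{3t}(T+N_\perp)+e^{-2t}G_1+e^tG_\perp$. The derivative at $t=0$ vanishes, so
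\[
3(T+N_\perp)+G_\perp=2G_1 ,
\]
and the claim follows.

\emph{Step 4: the negative direction.}
Set
\[
\eta_t=e^{-3t}\eta(e^{-t}x_1,e^{-5t/2}x_\perp),\qquad\theta_t=e^{-2t}\theta(e^{-t}x_1,e^{-5t/2}x_\perp),
\]
and $\phi_t=\sqrt{1+\eta_t}\,e^{i\theta_t}$. Let $\Psi\in X$ be the derivative of $g^{-1}(\phi_t)$ at $t=0$. Volumes are multiplied by $e^{6t}$. Therefore $\int\eta_t^2$, $\int(\partial_1\theta_t)^2$ and $P_1(\phi_t)$ are constant in $t$, and $P_2(\phi_t)=P_3(\phi_t)=0$. In particular $P_k'(w_*)\Psi=0$ for $k=1,2,3$. Moreover,
\begin{align*}
\Sigma(t):=S(\phi_t)={}&\text{const}+e^{-3t}(N_1+T)+e^{-6t}N_\perp\\
&+\int\frac{e^{-2t}(\partial_1\eta)^2+e^{-5t}|\nabla_\perp\eta|^2}{8(1+e^{-3t}\eta)}\,dx .
\end{align*}
We have $\Sigma'(0)=0$, and the operator $\partial_t^2+3\partial_t$ annihilates $e^{-3t}$. By \eqref{taylor} and Steps 2 and 3,
\begin{align*}
\langle L\Psi,\Psi\rangle=\Sigma''(0)+3\Sigma'(0)&=18N_\perp-2G_1+10G_\perp+O(\delta)(G_1+G_\perp)\\
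&\le-(2-C\delta)G_1 .
\end{align*}
By Step 1, this is negative for every ground state with $c$ close to $\sqrt2$. Lemma \ref{criterion} completes the proof.\qed

\subsection{Proof of Theorem \ref{T2}}
We use the following standard consequence of the stratification of semianalytic sets \cite{BM}. The zero set of finitely many real analytic functions on a finite-dimensional, second countable analytic manifold is a countable union of connected analytic submanifolds.

Let
\[
Z=\{(c,w)\in(0,\sqrt2)\times X:\ S_c'(w)=0\}.
\]
By Lemma \ref{coord}, the defining map is polynomial, and its derivative in $w$ is Fredholm. By the Lyapunov--Schmidt reduction, $Z$ is locally the zero set of finitely many analytic functions on a finite-dimensional analytic submanifold of $\R\times X$. Since $X$ is separable, $Z$ is a countable union of connected finite-dimensional analytic manifolds $Z_n$.

The subset of $Z_n$ on which the differential $dc$ vanishes is again a countable union of connected manifolds, and $c$ is constant on each of them. These subsets therefore involve only countably many speeds, which we discard. The rest of $Z$ is covered by countably many analytic charts $U$. Each is the product of an interval $J_U$ and a ball, with $c$ as the first coordinate.

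On such a chart, $d\big(S_c(w)\big)=-P(w)\,dc$. Hence $S_c(w)$ depends only on $c$, and
\[
P(w)=p_U(c)\quad\text{on }U,\qquad\text{with }p_U\text{ analytic on }J_U .
\]
Let $\Lambda_U$ be the set of $c\in\Lambda$ with $(c,g^{-1}(\phi_c))\in U$. It suffices to prove instability for all but countably many $c\in\Lambda_U$, and we may assume that $\Lambda_U$ is uncountable.

By hypothesis, $p_U$ is strictly increasing on $\Lambda_U$. In particular it is not constant, so $p_U'$ has countably many zeros. We discard these zeros and the isolated points of $\Lambda_U$, which are also countable. At every remaining $c_*\in\Lambda_U$ we have $p_U'(c_*)>0$.

Fix such a $c_*$ and let $w_*=g^{-1}(\phi_{c_*})$. Varying the first coordinate in $U$ gives a curve of travelling waves through $w_*$. Its derivative $\Xi$ satisfies \eqref{curve} with $p=p_U$. With $\Theta$ from Lemma \ref{basic}, put
\[
\Psi=\Theta-\frac{P'(w_*)\Theta}{p_U'(c_*)}\,\Xi .
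\]
Then $P_k'(w_*)\Psi=0$ for $k=1,2,3$, and
\[
\langle L\Psi,\Psi\rangle=\langle L\Theta,\Theta\rangle-\frac{(P'(w_*)\Theta)^2}{p_U'(c_*)}<0 .
\]
Lemma \ref{criterion} shows that $\phi_{c_*}$ is unstable.\qed

\subsection{Proof of Theorem \ref{T3}}
At the cusp no direction satisfies \eqref{neg}, and we use the flatness argument of \cite{Wu}.

Let $w_c=g^{-1}(\phi_c)$ and $\Xi=\partial_cw_c|_{c=c_*}$. We have $P'(w_*)\ne0$, because $\partial_1\phi\not\equiv0$. Since $L\Xi=P'(w_*)$, the vector $\Xi$ is not in $\ker L$. We may therefore choose the $b_j$ in \eqref{bj} so that also $\Omega(b_j,\Xi)=0$. Fix $\ell\in X^*$ with $\ell(\Xi)=1$. By \eqref{curve}, Lemma \ref{coercive} applies, and \eqref{choice} gives $f\in X$ with $Y_f(w_*)=\Xi$.

\emph{The initial data.}
Choose $\Theta_1\in C_c^\infty$ with $P'(w_*)\Theta_1=1$, and take
\[
w(0)=w_*+a\Theta_1,\qquad a\,p''(c_*)<0 .
\]
Suppose that $\phi$ is stable. Fix a small $r$, then take $|a|\le r$ small enough for Lemma \ref{modul} to apply. By conservation,
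\begin{equation}\label{data}
P(v)=p(c_*)+a+O(a^2),\qquad S(v)=d+O(a^2).
\end{equation}
At each time, the implicit function theorem gives a decomposition
\[
v=w_{c_*+s}+\xi,\qquad\ell(\xi)=0,\qquad|s|+\|\xi\|\lesssim r .
\]
By \eqref{orth} and the choice of $b_j$, we have $\Omega(b_j,\xi)=O(s^2)$. Put
\[
D=p(c_*+s)-P(v).
\]
Then $D=\frac12p''(c_*)s^2-a+o(s^2+|a|)$, and the two main terms have the same sign. Hence
\begin{equation}\label{D}
|D|\sim s^2+|a| .
\end{equation}
Expanding $P(v)$ around $w_{c_*+s}$ gives
\begin{equation}\label{Pxi}
P'(w_*)\xi=-D+O\big(|s|\|\xi\|+\|\xi\|^2\big).
\end{equation}

\emph{Upper control of $\|\xi\|$.}
By \eqref{curve}, \eqref{data} and \eqref{D},
\begin{align*}
S_{c_*+s}(v)-S_{c_*+s}(w_{c_*+s})&=S(v)-d+\int_{c_*}^{c_*+s}\big(p(c)-P(v)\big)\,dc\\
&=O\big(a^2+|s||D|\big).
\end{align*}
By Taylor's formula, the left side equals $\frac12\langle L\xi,\xi\rangle+O(r\|\xi\|^2)$. Lemma \ref{coercive} and \eqref{Pxi} now yield
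\[
\|\xi\|^2\lesssim a^2+|s||D|+D^2+s^4+r\|\xi\|^2 .
\]
For small $r$ we absorb the last term. Since $|s|+|D|\lesssim r$, \eqref{D} gives
\begin{equation}\label{xi}
\|\xi\|^2\lesssim r|D| .
\end{equation}

\emph{Lower control of $K_f$.}
We have
\[
S_{c_*+s}'(v)=L\xi+O\big(|s|\|\xi\|+\|\xi\|^2\big)\ \text{ in }X^*,\qquad Y_f(v)=\Xi+O\big(|s|+\|\xi\|\big)\ \text{ in }X.
\]
Use \eqref{anyc} with $c=c_*+s$, the identity $L\Xi=P'(w_*)$, and \eqref{Pxi}. This gives
\[
K_f(v)=-D+O\big(|s|\|\xi\|+\|\xi\|^2\big)=-D+O\big(\sqrt r\,|D|\big),
\]
where the last step uses $|s|\lesssim|D|^{1/2}$ and \eqref{xi}. If $r$ was chosen small enough, then
\[
|K_f(v(t))|\ge\tfrac12|D|\gtrsim|a|\qquad\text{for all }t\ge0 .
\]
This contradicts Lemma \ref{virial}, so $\phi$ is orbitally unstable.\qed

\end{document}
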